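\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,eucal}

\numberwithin{equation}{section}

\def\ca{{\mathcal A}}
\def\cb{{\mathcal B}}
\def\ch{{\mathcal H}}
\def\cai{{\mathcal I}}
\def\cam{{\mathcal M}}
\def\car{{\mathcal R}}
\def\gN{{\mathfrak N}}
\def\ar{\ca^{\car}}
\def\sa{{\mathrm{sa}}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}
\newtheorem{exmp}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}

\title{Noncommutative Riemann integration:\\
a short proof of the closure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a concrete C$^*$-algebra $\ca$ and a semicontinuous semifinite
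trace $\tau$ on it, Guido and Isola proved that the bounded Riemann
measurable operators form a C$^*$-algebra $\ar$, that $\ar$ is stable
under Riemann closure, and that $\tau$ and its GNS representation
extend to $\ar$. We give a short proof of this theorem in its full
generality. Products are handled by a Schwarz inequality. Both closure
properties come from one identity, which bounds the approximants of an
operator in terms of its norm.

We then recover the existence of tight cuts and show by an example, as
conjectured by the same authors, that very tight cuts need not exist.
\end{abstract}

\section{Introduction.}

The subject of this note is the Riemann closure $\ar$ of a
C$^*$-algebra of operators $\ca$ with respect to a semicontinuous
semifinite trace $\tau$. It is spanned by the selfadjoint operators
which can be enclosed between uniformly bounded elements of $\ca$
whose difference has arbitrarily small trace. Guido and Isola
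introduced it in \cite{GI}, and their treatment of unbounded Riemann
integration and of Novikov-Shubin numbers for open manifolds rests on
one structure theorem, \cite[Theorem 2.4]{GI}: $\ar$ is a
C$^*$-algebra, it is its own Riemann closure, and $\tau$ extends to a
semicontinuous semifinite trace on it. Our purpose is to prove this
theorem by a direct argument.

\medskip

The difficulty lies in the uniform bound, which according to
\cite{GI} cannot be dropped. Each operator comes with a bound of its
own, and nothing in the definition controls these bounds along a
sequence of operators. For functions one truncates the approximants,
but truncation does not preserve the order between operators.

The proof in \cite{GI}, the only one known to us, works with three
closures, defined by bounded, unbounded and tight cuts. Tight cuts are
built first for projections, and then for general elements by means of
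the Riemann functional calculus and an expansion in spectral
projections. Products are reached through resolvents, powers and
Jordan identities, following Kadison \cite{Kadison}. All of this
depends on a preliminary statement about norm limits, which is proved
separately for finite traces, for densely defined traces (by
localizing to a directed family of projections), and for general
traces. Jordan algebras are also the route taken for Pedersen's related
classes of universally measurable operators; see Brown \cite{Brown},
who passes from Jordan algebras to C$^*$-algebras with $2\times2$
matrices.

\medskip

Here we use bounded cuts only, and all traces are treated together. If
$-b\leq x-a\leq b$, then $x=a+b^{1/2}zb^{1/2}$ for a contraction $z$.
In this form two operators can simply be multiplied. Moreover, with
$h=b^{1/2}(b+\delta)^{-1/2}$, the same equality can be rewritten as
$$
x=(a-hah)+h\,x_\delta\,h,
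$$
where $x_\delta$ is close to $x$ in norm when $\delta$ is small. So
$a-hah$ is a new approximant of $x$, and its error is controlled by
$\|x\|$, whatever the original bound was. This replaces truncation.

The factorization is Douglas' lemma \cite{Douglas}, and the elements
$h$ form the usual approximate unit of the hereditary algebra generated
by $b$. Three routine steps follow \cite{GI}: summing a series of cuts,
composing cuts, and extending the GNS representation by a limit of
approximants (Lemmas 2.11, 2.13 and 2.7 there). We prove them again,
so that no result of \cite{GI} is assumed. The contribution of this
note is in Lemmas \ref{l:product} and \ref{l:bound}.

The theorem is proved in Section \ref{sec:main}. Section
\ref{sec:tight} is not needed for the proof, and concerns how far the
bound on the approximants can be improved.

\section{The Riemann closure.}\label{sec:main}

Throughout, $\ca\subset\cb(\ch)$ is a C$^*$-algebra, possibly without
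unit, and $\tau:\ca_+\to[0,\infty]$ is a trace. We assume that $\tau$
is lower semicontinuous in norm, and semifinite in the sense that
$\tau(a)=\sup\{\tau(c):0\leq c\leq a,\ \tau(c)<\infty\}$. It need not
be faithful or densely defined.

We use the following textbook facts
\cite[1.7.2 and \S\S 6.1--6.6]{Dixmier}. For $b\in\ca_+$ and $c\in\ca$
one has $\tau(c^*bc)\leq\|c\|^2\tau(b)$. The positive elements of
finite trace span an ideal $\cai$, to which $\tau$ extends linearly,
and $\cai$ contains an increasing approximate unit $(u_i)$ for its
closure. With $\gN=\{c\in\ca:\tau(c^*c)<\infty\}$, the GNS construction
gives a linear map $\eta:\gN\to\ch_\tau$ with dense range and a
representation $\pi_\tau$ such that
$$
\|\eta(c)\|^2=\tau(c^*c),\qquad \pi_\tau(a)\eta(c)=\eta(ac).
$$
The algebra $\cam=\pi_\tau(\ca)''$ carries a canonical normal
semifinite faithful trace $\tr$ with $\tr\circ\pi_\tau=\tau$. Finally,
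$\pi_\tau(\cai)$ is weakly dense in $\cam$, so that
$\pi_\tau(u_i)\nearrow1$.

\begin{Dfn}[\cite{GI}]
An {\it $\car$-cut} in $\ca$ consists of two norm bounded sets
$A^-,A^+\subset\ca_\sa$ such that $a^-\leq a^+$ whenever
$a^\pm\in A^\pm$, and $\inf\tau(a^+-a^-)=0$. A selfadjoint $x\in\ca''$
{\it separates} the cut if $a^-\leq x\leq a^+$ for all
$a^\pm\in A^\pm$. The {\it Riemann closure} $\ar$ is the linear span of
all such $x$, and $(\ca,\tau)$ is a {\it Riemann algebra} if
$\ar=\ca$.

If $x$ separates a cut contained in $\cai$, one puts
$\tau(x)=\inf_{A^+}\tau=\sup_{A^-}\tau$. The remaining positive
elements of $\ar$ are given the trace $+\infty$.
\end{Dfn}

\begin{Thm}[Guido and Isola]\label{t:main}
For $\ca$ and $\tau$ as above, the following hold.
\begin{itemize}
\item[$(i)$] $\ar$ is a C$^*$-algebra.
\item[$(ii)$] The extension of $\tau$ is a trace on $\ar$, and
$(\ar,\tau)$ is a Riemann algebra.
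\item[$(iii)$] $\pi_\tau$ extends to a representation
$\rho:\ar\to\cam$, and $\tau=\tr\circ\rho$ on $\ar$. The extended trace
is lower semicontinuous and semifinite.
\end{itemize}
\end{Thm}

It is convenient to describe cuts by sequences. Call
$(b_n)\subset\ca_+$ {\it null} if it is norm bounded and
$\tau(b_n)\to0$. Say that $(a_n)\subset\ca_\sa$ {\it approximates}
$x\in\ca''_\sa$ if
$$
\pm(x-a_n)\leq b_n\quad\text{for some null sequence }(b_n).
$$
Then $(a_n)$ is bounded, and $x$ separates the cut
$(\{a_n-b_n\},\{a_n+b_n\})$. Conversely, if $x$ separates a cut, choose
$a_n^\pm\in A^\pm$ with $\tau(a_n^+-a_n^-)\to0$, and take $a_n=a_n^-$,
$b_n=a_n^+-a_n^-$. Approximation respects real linear combinations.
Therefore $\ar$ is a $^*$-invariant space containing $\ca$, and
$\ar_\sa$ consists exactly of the elements which have an approximating
sequence.

\subsection{Products and norm limits}

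\begin{Lemma}\label{l:factor}
Let $y,b\in\cb(\ch)$ be selfadjoint with $\pm y\leq b$. Then
$y=b^{1/2}zb^{1/2}$ for a selfadjoint contraction $z$. In particular
$y^2\leq\|b\|\,b$.
\end{Lemma}

\begin{proof}
The operator $p=(b+y)/2$ satisfies $0\leq p\leq b$. Hence
$b^{1/2}\xi\mapsto p^{1/2}\xi$ extends to a contraction $v$ on $\ch$,
and $z=2v^*v-1$ has the required properties. Then
$y^2=b^{1/2}(zbz)b^{1/2}\leq\|b\|\,b$.
\end{proof}

\begin{Lemma}\label{l:product}
If $(a_n)$ approximates $x$ and $(a_n')$ approximates $x'$, then
$\re(a_na_n')$ approximates $\re(xx')$, and $\im(a_na_n')$ approximates
$\im(xx')$. Hence $\ar$ is a $^*$-algebra.
\end{Lemma}

\begin{proof}
Omit the index $n$, and write $y=x-a=b^{1/2}zb^{1/2}$ and
$y'=x'-a'=b'^{1/2}z'b'^{1/2}$ as in Lemma \ref{l:factor}. Then
$$
xx'-aa'=(ab'^{1/2})\,z'\,b'^{1/2}+b^{1/2}\,z\,(b^{1/2}a')+yy'.
$$
If $w$ is a contraction, expanding $(u-wv)^*(u-wv)\geq0$ gives
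$2\re(u^*wv)\leq u^*u+v^*v$. Apply this to each of the three terms,
multiplied by a scalar $\lambda$ of modulus one:
$$
2\re\bigl(\lambda(xx'-aa')\bigr)\leq
(ab'a+b')+(b+a'ba')+(\|b\|\,b+\|b'\|\,b').
$$
As $n$ varies, the right-hand side is a null sequence in $\ca$. The
choices $\lambda=\pm1,\pm i$ give the statement.
\end{proof}

\begin{Lemma}\label{l:bound}
For every $x\in\ar_\sa$ and $\eps>0$ there are $c\in\ca_\sa$ and
$d\in\ca_+$ with
$$
\pm(x-c)\leq d,\qquad \|d\|\leq2\|x\|,\qquad \tau(d)<\eps.
$$
In particular $\|c\|\leq3\|x\|$.
\end{Lemma}

\begin{proof}
We may suppose $x\neq0$. Let $\pm(x-a_n)\leq b_n$ with $(b_n)$ null,
and let $C=\sup_n\|b_n\|$. First fix $\delta>0$ with
$2\sqrt{\delta(C+\delta)}\leq\|x\|$. Then fix $n$ with
$2\|x\|\,\tau(b_n)<\delta\eps$, and put $a=a_n$, $b=b_n$. By Lemma
\ref{l:factor}, $x=a+b^{1/2}zb^{1/2}$. Set
$$
s=(b+\delta)^{1/2},\qquad h=b^{1/2}s^{-1},\qquad x_\delta=a+szs.
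$$
Being a continuous function of $b$ which vanishes at $0$, $h$ belongs
to $\ca$, and $0\leq h\leq1$, $h^2\leq b/\delta$. Since
$hs=sh=b^{1/2}$, we have
\begin{equation}\label{e:identity}
x=(a-hah)+h\,x_\delta\,h .
\end{equation}
From $\|s-b^{1/2}\|\leq\sqrt\delta$ we get
$$
\|x_\delta-x\|=\|szs-b^{1/2}zb^{1/2}\|
\leq2\sqrt{\delta(C+\delta)}\leq\|x\|,
$$
so that $\pm x_\delta\leq2\|x\|$. By \eqref{e:identity}, the elements
$c=a-hah$ and $d=2\|x\|h^2$ satisfy $\pm(x-c)\leq d$. Finally
$\|d\|\leq2\|x\|$ and $\tau(d)\leq2\|x\|\,\tau(b)/\delta<\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} $(i)$]
By Lemma \ref{l:product} it remains to show that $\ar_\sa$ is norm
closed. An element of its closure has the form $x=\sum_{k\geq1}x_k$,
with $x_k\in\ar_\sa$ and $S=\sum_k\|x_k\|<\infty$. Given $\eps>0$, apply
Lemma \ref{l:bound} to $x_k$ and $2^{-k}\eps$, obtaining $c_k$ and
$d_k$. The series $c=\sum_kc_k$ and $d=\sum_kd_k$ converge in $\ca$,
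and
$$
\pm(x-c)\leq d,\qquad\|d\|\leq2S,\qquad\tau(d)\leq\eps,
$$
the last inequality by lower semicontinuity. As $S$ does not depend on
$\eps$, we have $x\in\ar$.
\end{proof}

\subsection{The representation and the trace}

\begin{Lemma}\label{l:rho}
There is a representation $\rho:\ar\to\cam$ extending $\pi_\tau$ such
that $\pi_\tau(a_n)\to\rho(x)$ strongly whenever $(a_n)$ approximates
$x$.
\end{Lemma}

\begin{proof}
Let $(a_n)$ and $(a_n')$ both approximate $x$, with null sequences
$(b_n)$ and $(b_n')$. Then $\pm(a_n-a_m')\leq b_n+b_m'$. For $c\in\gN$,
Lemma \ref{l:factor} gives
$$
\|\pi_\tau(a_n-a_m')\eta(c)\|^2=\tau\bigl(c^*(a_n-a_m')^2c\bigr)
\leq\|c\|^2\,\|b_n+b_m'\|\,\tau(b_n+b_m'),
$$
which tends to $0$ as $n,m\to\infty$. So the bounded sequence
$\pi_\tau(a_n)$ has a strong limit $\rho(x)\in\cam_\sa$, which depends
only on $x$. The map $\rho$ is real linear and agrees with $\pi_\tau$
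on $\ca_\sa$; we extend it by complex linearity. If $(a_n)$ and
$(a_n')$ now approximate two elements $x$ and $x'$, Lemma
\ref{l:product} yields
$$
\rho(xx')=\lim_n\pi_\tau(a_n)\pi_\tau(a_n')=\rho(x)\rho(x'),
$$
because multiplication is strongly continuous on bounded sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} $(iii)$]
As $\rho$ is a representation of a C$^*$-algebra and $\tr$ is normal,
$\tilde\tau=\tr\circ\rho$ is a lower semicontinuous trace on $\ar$, and
it extends the trace of $\ca$. It is semifinite: for $x\in\ar_+$, the
elements $x^{1/2}u_ix^{1/2}\leq x$ have trace at most
$\|x\|\tau(u_i)<\infty$, and their traces increase to $\tilde\tau(x)$,
since their images under $\rho$ increase to $\rho(x)$.

We check that $\tilde\tau$ is the prescribed extension. Let $x$
separate a cut. If the cut lies in $\cai$, then $x$ is in the ideal of
definition of $\tilde\tau$ and
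$\tau(a^-)\leq\tilde\tau(x)\leq\tau(a^+)$ for all $a^\pm\in A^\pm$, so
$\tilde\tau(x)=\tau(x)$. If $x\geq0$ and $\tilde\tau(x)<\infty$, then
$0\leq a^+\leq x+(a^+-a^-)$ shows that $a^\pm\in\cai$ as soon as
$\tau(a^+-a^-)<\infty$, so $x$ separates a cut in $\cai$. Hence
$\tilde\tau=+\infty$ on the remaining positive elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} $(ii)$]
We have just seen that $\tau$ is a trace on $\ar$. Let
$x\in(\ar)''=\ca''$ separate an $\car$-cut in $\ar$. Then
$x_n^-\leq x\leq x_n^+$ for bounded sequences
$(x_n^\pm)\subset\ar_\sa$ with $\tau(x_n^+-x_n^-)\to0$. Apply Lemma
\ref{l:bound} to $x_n^\pm$ and $1/n$, obtaining $c_n^\pm$ and
$d_n^\pm$, and put $a_n^\pm=c_n^\pm\pm d_n^\pm\in\ca$. We have
$\|a_n^\pm\|\leq5\|x_n^\pm\|$ and
$$
x_n^--2d_n^-\leq a_n^-\leq x_n^-\leq x\leq x_n^+\leq a_n^+\leq
x_n^++2d_n^+ .
$$
Thus $\tau(a_n^+-a_n^-)\leq\tau(x_n^+-x_n^-)+4/n\to0$, and $x$
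separates an $\car$-cut in $\ca$.
\end{proof}

\begin{rem}
As in \cite{GI}, $\rho$ is in fact the GNS representation of
$(\ar,\tau)$. Write $\|x\|_2^2=\tau(x^*x)$, and let $(a_n)$ approximate
$x\in\ar_\sa$. By Lemma \ref{l:factor}, $\|xc-a_nc\|_2\to0$ for every
$c\in\gN$, in particular for $c=u_i$. If $\|x\|_2<\infty$, then also
$\|x-xu_i\|_2^2\leq\tau(x^2)-\tau(xu_ix)\to0$. Hence $\gN$ is dense in
the GNS space of $\ar$, which is therefore $\ch_\tau$, and the first
limit identifies left multiplication by $x$ with $\rho(x)$.
\end{rem}

\section{Tight and very tight cuts.}\label{sec:tight}

The existence of tight cuts is an intermediate step in \cite{GI}. It
can now be read off from Theorem \ref{t:main}, using an operator
monotone function of the kind employed in \cite[Lemma 2.10]{GI}.
Spectra are taken in $\cb(\ch)$.

\begin{Prop}\label{p:tight}
For $x\in\ar_\sa$ and $\eps>0$ there are $a^\pm\in\ca_\sa$ with
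$$
\min\sigma(x)-\eps\leq a^-\leq x\leq a^+\leq\max\sigma(x)+\eps,
\qquad\tau(a^+-a^-)<\eps.
$$
\end{Prop}

\begin{proof}
It suffices to find $a^+$ with $\tau(a^+-x)<\eps/2$, and then to do the
same for $-x$. If $\max\sigma(x)<0$, a lower bound for $x$ in $\ca$ is
invertible, so $1\in\ca$ and we may translate $x$. Assume then that
$L=\max\sigma(x)+\eps>0$. The function $f(t)=L-L^2(L+t)^{-1}$ is
operator increasing, fixes $0$, and maps $(-L,\infty)$ onto
$(-\infty,L)$. By Theorem \ref{t:main}, $w=f^{-1}(x)\in\ar$, so there
is $a\in\ca$ with $a\geq w$ and $\tau(a-w)$ as small as we wish. Then
$f(a)\in\ca$ and $x\leq f(a)\leq L$. With $r=(L+w)^{-1}$ and $y=a-w$,
the resolvent identity gives
$$
f(a)-x=L^2\bigl(ryr-ry(L+a)^{-1}yr\bigr)\leq L^2\,ryr .
$$
Hence $\tau(f(a)-x)\leq L^2\|r\|^2\tau(y)$, and we take $a^+=f(a)$.
\end{proof}

A cut for $x$ is {\it very tight} if the pairs $a^\pm$ with small
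$\tau(a^+-a^-)$ can be chosen with $\min\sigma(a^-)=\min\sigma(x)$ and
$\max\sigma(a^+)=\max\sigma(x)$. It is conjectured in
\cite[Remark 2.5]{GI} that such cuts can fail to exist when $\ca$ is
not abelian. This already happens for a projection.

\begin{exmp}
Let $\ca=C([0,1],M_2)$ act on $L^2([0,1],{\mathbb C}^2)$, and let
$\tau(a)=\int_0^1\mathrm{Tr}\,a(t)\,dt$. Choose an increasing function
$\theta:[0,1]\to[0,1]$ with a jump at every rational point of $(0,1)$,
and let $p(t)$ be the projection onto the line spanned by
$(\cos\theta(t),\sin\theta(t))$. Then $p\in\ar$, but $p$ has no very
tight cut.
\end{exmp}

\begin{proof}
The entries of $p$ are Riemann integrable. So $p$ is a linear
combination of elements $g\otimes m$, with $g$ real and Riemann
integrable and $m\in M_2$ positive, and these belong to $\ar$.

Suppose $a\in\ca$ and $p\leq a\leq1$. Then $a(t)p(t)=p(t)$ almost
everywhere. Taking one-sided limits at a rational $q\in(0,1)$, we see
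that $a(q)$ fixes two independent vectors, so $a(q)=1$. By continuity
$a=1$. The same argument applied to $1-p$ shows that $0\leq a\leq p$
forces $a=0$. Thus $0\leq a^-\leq p\leq a^+\leq1$ implies
$\tau(a^+-a^-)=2$.
\end{proof}

\end{document}
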